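\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\setlist{noitemsep}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{redrule}{Rule}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\td}{\mathbf{td}}
\newcommand{\opt}{\mathbf{opt}}
\newcommand{\depth}{\mathbf{depth}}
\newcommand{\containment}{\textsf{NP}~$\subseteq$~\textsf{coNP/poly}\xspace}
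\newcommand{\TD}{\textsc{Treedepth-$\eta$ Deletion}\xspace}
\newcommand{\TW}{\textsc{Treewidth-$(d-1)$ Deletion}\xspace}
\newcommand{\FD}{\textsc{$\F$-Minor-Free Deletion}\xspace}

\title{The Cubic Kernelization Complexity of Treedepth Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \FD the task is to destroy all minors from a fixed family~$\F$ by deleting at most~$k$ vertices. Giannopoulou, Jansen, Lokshtanov, and Saurabh (2015) studied how the degree of a polynomial kernel depends on~$\F$. They gave a kernel with $2^{\Oh(\eta^2)}k^6$ vertices for \TD, and ruled out compressions of size $\Oh(x^{d/2-\epsilon})$ for \TW, where~$x$ is the size of a vertex cover. We replace both exponents by the optimal ones. All compression lower bounds assume that \textsf{NP}~$\not\subseteq$~\textsf{coNP/poly}.
\begin{enumerate}
\item \TD has a kernel with $\eta^{\Oh(\eta)}k^3$ vertices and edges, and for no $\eta\ge3$ does it have a compression of size $\Oh(k^{3-\epsilon})$. For $\eta\le2$ the optimal exponent is two. The minor-minimal obstructions for the \textsc{yes}-instances have $\Oh(k^3)$ vertices and edges, and this exponent is optimal as well.
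\item For $d\ge3$, \TW has no compression of size $\Oh(x^{d-\epsilon})$, and it has a kernel with $\Oh(x^d)$ vertices and edges.
\end{enumerate}
\end{abstract}

\section{Introduction}

A kernelization is a polynomial-time algorithm that shrinks an instance of a parameterized problem to an equivalent instance whose size is bounded in terms of the parameter. Once a problem is known to have a polynomial kernel, one wants to know the least possible degree of the polynomial. For \textsc{Vertex Cover} and \textsc{Feedback Vertex Set} this degree is two, when size is measured in bits and logarithmic factors are ignored~\cite{BG,DvM,Tho}.

Both problems are cases of \FD, which asks for at most~$k$ vertices whose removal leaves a graph with no minor in~$\F$. Fomin et al.~\cite{FLMS} obtained a kernel of size $f(\F)\cdot k^{g(\F)}$ whenever~$\F$ contains a planar graph. Giannopoulou, Jansen, Lokshtanov, and Saurabh~\cite{GJLS} proved two theorems about the exponent. For deletion to treewidth $d-1$ it is at least~$d/2$. For deletion to bounded treedepth, on the other hand, $\Oh(k^6)$ vertices always suffice, so the kernel is \emph{uniformly polynomial}. To our knowledge neither bound has been improved; see~\cite{GGHS} for a recent account.
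\begin{quote}
What are the correct exponents in these two theorems?
\end{quote}

\noindent We first double the exponent of the lower bound, for all three problems treated in~\cite{GJLS}. Here $K_d$ and~$P_d$ are the clique and the path on~$d$ vertices.

\begin{theorem}\label{thm:tw}
Fix $d\ge3$ and $\epsilon>0$. Unless \containment, none of the problems
\begin{enumerate}
\item \textsc{$\{K_{d+1}\}$-Minor-Free Deletion},
\item \textsc{$\{K_{d+1},P_{4d}\}$-Minor-Free Deletion}, and
\item \TW
\end{enumerate}
has a compression of bitsize $\Oh(k^{d-\epsilon})$, or of bitsize $\Oh(x^{d-\epsilon})$ where~$x$ is the size of a given vertex cover. The third problem has a kernel with $\Oh(x^d)$ vertices and edges.
\end{theorem}

Our main results concern the following problem, in which $\td$ denotes treedepth.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\TD\hfill\textbf{Parameter:} $k$\\
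\textbf{Input:} A graph $G$ and an integer $k$.\\
\textbf{Question:} Is $\td(G-Z)\le\eta$ for some set $Z$ of at most $k$ vertices?
\end{minipage}}
\medskip

\begin{theorem}\label{thm:kernel}
For every fixed $\eta\ge2$, \TD has a kernel with $\eta^{\Oh(\eta)}k^3$ vertices and edges. For $\eta\le2$ it has a kernel with $\Oh(k^2)$ vertices and edges.
\end{theorem}

Whether a graph has treedepth at most~$\eta$ is governed by conditions on pairs of vertices, so one might expect a quadratic kernel for every~$\eta$. This expectation fails as soon as $\eta=3$.

\begin{theorem}\label{thm:lower}
Fix $\eta\ge3$ and $\epsilon>0$. Unless \containment, \TD has no compression of bitsize $\Oh(k^{3-\epsilon})$, and no kernel with $\Oh(k^{2-\epsilon})$ vertices whose output parameter is~$\Oh(k)$.
\end{theorem}

Dell and van Melkebeek~\cite{DvM} excluded compressions of size $\Oh(k^{2-\epsilon})$ for vertex deletion to any nontrivial subgraph-closed property, under the same assumption. The optimal exponent of the kernel size is therefore determined for every~$\eta$: it is two for $\eta\le2$ and three for $\eta\ge3$.

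An \emph{$(\eta,k)$-obstruction} is a minor-minimal graph~$G$ for which $(G,k)$ is a \textsc{no}-instance. A bound of $2^{\Oh(\eta^2)}k^6$ on its number of vertices is announced in~\cite{GJLS}. Our last result is unconditional.

\begin{theorem}\label{thm:obs}
For $\eta\ge2$, every $(\eta,k)$-obstruction has at most $\eta^{\Oh(\eta)}(k+1)^3$ vertices and edges. For all $\eta\ge3$ and $\epsilon>0$ there are infinitely many~$k$ for which some $(\eta,k)$-obstruction has at least $k^{3-\epsilon}$ edges. For $\eta\ge5$ the same holds with vertices in place of edges.
\end{theorem}

\paragraph{Techniques.}
The kernel of~\cite{GJLS} starts from an approximate solution~$S$ and extends it by a set~$Y$ of $\Oh(k^3)$ vertices. It regards two vertices as adjacent once $k+\eta$ disjoint paths join them. We use only $3\eta$ paths per pair, but reserve them for that pair, which allows $|Y|=\Oh(k^2)$. The difficulty is that a solution may cut the reserved paths for unrelated reasons. Lemma~\ref{lem:pure} overcomes this with an exchange argument that repairs all pairs at once. Two rules then reduce the degree of each vertex of~$S$ to~$\Oh(k^2)$. They are versions of the edge and vertex removal rules of~\cite{GJLS}, and no edges have to be added.

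For Theorem~\ref{thm:lower} we store a table with about $k^3$ entries in the edges between about~$k$ \emph{probes} and about~$k^2$ \emph{connectors}. To read a single entry, a solution must delete about~$k$ connectors. These deletions have to remain necessary when the probe is deleted, since otherwise the solution would simply discard the probe. We enforce this by linking the connectors along binary trees, which we pack into a set of about~$k$ vertices. The packing uses the convexity idea of Behrend~\cite{Beh}, in the manner of Ruzsa and Szemer\'edi~\cite{RS} and of the packing lemma in~\cite{DvM}.

\paragraph{Related Results.}
Reserving private neighbors is the idea of the expansion lemma~\cite{Tho}. Jansen~\cite{Jan} applied it to pairs of vertices in a kernel for \textsc{Treewidth}. Chen et al.~\cite{Chen} keep a bounded number of subtrees for each pair of ancestors, and thereby obtain the bound $\eta^{\Oh(\eta)}$ of Theorem~\ref{thm:obs} for $k=0$. The upper bound in Theorem~\ref{thm:tw} is a small refinement of the kernel of Cygan et al.~\cite{CLPPS}, included to show that the lower bound is tight.

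Uniform kernels are also known for hitting paths~\cite{CCS}, with quadratic size for paths on four or five vertices, and for hitting $K_{2,p}$ minors~\cite{LS}. Sharma and W{\l}odarczyk~\cite{SW} gave uniform lossy kernels for treewidth deletion. Ghazy et al.~\cite{GGHS} gave uniform kernels for pathwidth deletion under several structural parameterizations.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Graphs are finite and simple, and $N_G(C)$ is the open neighborhood of a vertex set~$C$. A vertex \emph{survives} a deletion set if it does not belong to it.

\subsection{Treedepth}

In a rooted forest every vertex is its own ancestor, and roots have depth one. Two vertices are \emph{comparable} if one is an ancestor of the other. We write~$F_v$ for the set of descendants of~$v$ in a forest~$F$. To \emph{remove} vertices from a forest is to restrict the ancestor order to the other vertices. This increases no depth.

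A \emph{treedepth decomposition} of~$G$ is a rooted forest on $V(G)$ in which adjacent vertices are comparable. The least possible height is $\td(G)$. Every connected subgraph of~$G$ has a vertex that is an ancestor of all its vertices. A decomposition~$F$ is \emph{nice} if every $G[F_v]$ is connected. In that case each non-root~$v$ has its parent in $N_G(F_v)$.

Fix~$\eta$. A \emph{modulator} of~$G$ is a set~$Z$ with $\td(G-Z)\le\eta$, and $\opt(G)$ is the least size of a modulator. This number does not increase when taking minors. A \emph{solution} of size~$|Z|$ is a pair $(Z,T)$, where~$T$ is a treedepth decomposition of $G-Z$ of height at most~$\eta$. It is \emph{optimal} if $|Z|=\opt(G)$.

\begin{lemma}[\cite{Gaj,RRSS}]\label{lem:algo}
For fixed~$\eta$ one can compute in polynomial time a modulator of size at most $2^\eta\opt(G)$. If $\td(G)\le\eta$, one can also compute a nice treedepth decomposition of height $\td(G)$.
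\end{lemma}

We call $C\subseteq V(G)$ \emph{shallow} if $G[C]$ is connected and has treedepth at most~$\eta$. The next definition lists what a decomposition must satisfy for~$C$ to fit below its neighbors.

\begin{definition}
A \emph{demand} is either a pair $\{u,v\}$ of distinct vertices, with \emph{ends} $u$ and~$v$, or a pair $(u,r)\in V(G)\times[\eta]$, with the single end~$u$.
\begin{itemize}
\item A shallow set~$C$ \emph{raises} $\{u,v\}$ if $u,v\in N_G(C)$. It raises $(u,r)$ if $u\in N_G(C)$ and $r\le\td(G[C])$.
\item A solution $(Z,T)$ \emph{violates} $\{u,v\}$ if $u$ and~$v$ survive and are incomparable in~$T$. It violates $(u,r)$ if~$u$ survives and $\depth(u,T)>\eta-r$.
\end{itemize}
\end{definition}

\begin{lemma}[cf.~{\cite[Section 4.1]{GJLS}}]\label{lem:hit}
Suppose that $(Z,T)$ violates a demand~$\delta$. In any family of pairwise disjoint shallow sets that raise~$\delta$, at most $\eta-1$ sets avoid~$Z$.
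\end{lemma}
\begin{proof}
Fix an end~$u$ of~$\delta$, and let~$C$ be a set of the family that avoids~$Z$. Together with the ends of~$\delta$ it is connected in $G-Z$, so one of these vertices, say~$w$, is an ancestor of all of them. If $\delta=\{u,v\}$, then $w\notin\{u,v\}$ because $u$ and~$v$ are incomparable. If $\delta=(u,r)$, then $w\ne u$, since otherwise $\td(G[C])\le\eta-\depth(u,T)<r$. So~$C$ contains one of the at most $\eta-1$ proper ancestors of~$u$.
\end{proof}

\subsection{Parameterized complexity and kernelization}

A \emph{compression} of size~$f$ maps an instance with parameter~$k$, in polynomial time, to an equivalent instance of a fixed language that has at most $f(k)$ bits. A \emph{kernel} is a compression into the problem itself. We use the following case of the complementary witness lemma. All \emph{formulas} are in 3-CNF, on variables $\beta_1,\dots,\beta_n$, with three distinct variables in each clause.

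\begin{lemma}[\cite{DvM}]\label{lem:or}
Let $t(n)\ge1$ be polynomially bounded. Suppose that a polynomial-time algorithm maps any $t(n)$ formulas to a string of length $\Oh(t(n))$, which lies in a fixed language if and only if one of the formulas is satisfiable. Then \containment.
\end{lemma}

We also need a form of the expansion lemma~\cite{Tho}.

\begin{lemma}\label{lem:expand}
Given a bipartite graph with sides $\D,\LL$ and an integer $c\ge1$, one can find in polynomial time a set $\LL'\subseteq\LL$ with $|\LL\setminus\LL'|\le c|\D|$ and, for each $\delta\in\D$ that has a neighbor in~$\LL'$, a set of~$c$ neighbors in~$\LL'$, such that these sets are pairwise disjoint.
\end{lemma}
\begin{proof}
Start with $\LL'=\LL$. If the sets do not exist, Hall's theorem and a matching algorithm give a nonempty $\D'\subseteq\D$ whose elements all have neighbors in~$\LL'$, but fewer than $c|\D'|$ in total. Discard these neighbors from~$\LL'$ and repeat. No element of~$\D$ belongs to~$\D'$ twice.
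\end{proof}

\section{Kernelization Lower Bounds}

Both constructions combine many formulas into one instance. A \emph{slot} is a set $\sigma\in\binom{[n]}{3}$. An assignment $\gamma\in\{0,1\}^\sigma$ \emph{fails} a formula if it falsifies one of the clauses whose variables are those indexed by~$\sigma$. Thus~$\beta$ satisfies a formula exactly when no restriction $\beta|_\sigma$ fails it.

\subsection{The construction for treewidth}

The dummy cliques and enforcer vertices below come from~\cite{GJLS}. We gain by using them in a direct composition, whose vertex cover is linear in the side length of the table of formulas.

\begin{lemma}\label{lem:twcon}
Fix $d\ge3$. Given formulas $\varphi_z$ for $z\in[N]^d$, one can compute in polynomial time a graph~$G$, a vertex cover of size $x=\Oh(Nn^6)$, and an integer $k\le x$ such that:
\begin{enumerate}
\item If $G-Z$ has no $K_{d+1}$ subgraph for some~$Z$ with $|Z|\le k$, then some $\varphi_z$ is satisfiable.
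\item If some $\varphi_z$ is satisfiable, then for some~$Z$ with $|Z|=k$ the graph $G-Z$ has treewidth at most $d-1$ and no $P_{4d}$ minor.
\end{enumerate}
\end{lemma}
\begin{proof}
For each slot~$\sigma$ and each $i\in[d]$, create a \emph{group} $V_{\sigma,i}$ of $8N$ vertices, one for each assignment of values to $z_i$ and $\beta|_\sigma$. Two vertices \emph{clash} if they give different values to a common variable. Every group is a \emph{conflict set}. For each group vertex~$u$ and each other group, $u$ and the vertices of that group that clash with~$u$ form a further conflict set. Two vertices clash if and only if they share a conflict set. We complete~$G$ as follows.
\begin{enumerate}
\item Join two group vertices if they clash or belong to the same slot.
\item For each conflict set add two \emph{dummy} cliques on $d-1$ vertices, each fully adjacent to the set.
\item Whenever $\gamma\in\{0,1\}^\sigma$ fails~$\varphi_z$, add an \emph{enforcer} adjacent to the~$d$ vertices $(z_i,\gamma)\in V_{\sigma,i}$.
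\end{enumerate}
The groups and dummies form a vertex cover of size $\Oh(Nn^6)$. Put $k=(8N-1)d\binom n3$.

\textbf{(1)} If $j\ge2$ vertices of a group survive, then each of its two dummy cliques loses at least $j-1$ vertices. The group and these dummies then lose at least $8N-j+2(j-1)\ge8N$ vertices. Hence the budget forces~$Z$ to consist of all but one vertex of each group. Two clashing survivors would form a $K_{d+1}$ with a dummy clique, so the survivors define values $z$ and~$\beta$. If $\beta|_\sigma$ failed~$\varphi_z$, an enforcer would form a $K_{d+1}$ with the survivors in slot~$\sigma$. So~$\beta$ satisfies~$\varphi_z$.

\textbf{(2)} Let~$\beta$ satisfy~$\varphi_z$, and delete the group vertices that disagree with $(z,\beta)$. The surviving group vertices induce a disjoint union of $d$-cliques, one per slot. Each dummy clique is attached to at most one of these vertices. Each enforcer has at most $d-1$ surviving neighbors, all in one slot. So the treewidth is at most $d-1$. A path meets at most $d$ group vertices, at most $d+1$ enforcers, and at most two dummy cliques, so it has at most $4d-1$ vertices.
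\end{proof}

\subsection{The construction for treedepth}\label{sec:tdcon}

Fix $\eta\ge3$. We construct a graph~$G$ in which some vertices are labeled \emph{top} and some others \emph{anchor}. A solution is \emph{proper} if all surviving top vertices are roots and all surviving anchors have depth at most two.

Given~$k$, obtain~$G^+$ by attaching $k+\eta$ new cliques to each labeled vertex~$u$, each fully adjacent to~$u$. These cliques have $\eta-1$ vertices if~$u$ is top, and $\eta-2$ vertices if~$u$ is an anchor.

\begin{lemma}\label{lem:proper}
If $(Z,T)$ is a proper solution of~$G$, then~$Z$ is a modulator of~$G^+$. If $\opt(G^+)\le k$, then~$G$ has a proper solution of size at most~$k$.
\end{lemma}
\begin{proof}
For the first statement, place each new clique as a path below its labeled vertex, or as a new tree if that vertex is deleted. For the second, a solution of size at most~$k$ avoids at least~$\eta$ of the cliques at~$u$. By Lemma~\ref{lem:hit} it does not violate $(u,\eta-1)$ or $(u,\eta-2)$, respectively. Its restriction to~$G$ is therefore proper.
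\end{proof}

\begin{observation}\label{obs:roots}
The following hold in a proper solution.
\begin{enumerate}[(a)]
\item Two roots are not adjacent and have no surviving common neighbor.
\item A survivor that is adjacent to three surviving anchors is a root.
\item Two survivors have at most two surviving anchors as common neighbors.
\end{enumerate}
\end{observation}

For (b), note that a non-root is comparable with at most two vertices of depth at most two. Part (c) follows from (a) and (b).

\paragraph{Packing binary trees.}
Fix $m\ge1$ and let~$q$ be a power of two. Put
\[ b=m\log_2q,\qquad h=mb,\qquad N=2^h=q^{m^2}. \]
We split a string $a\in\{0,1\}^h$ into \emph{blocks} $a_1,\dots,a_m$ of~$b$ bits. Reading a block as a vector $y\in\{0,\dots,q-1\}^m$, we map it to $\psi(y)=(y,\|y\|^2)\in\mathbb Z^{m+1}$. The map~$\psi$ is injective, and by strict convexity no three points of its image are collinear.

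For $\lambda\in[3h]$ put $j(\lambda)=\lceil\lambda/3\rceil$, and let $\ell(\lambda)=\lceil j(\lambda)/b\rceil$ be the block that contains bit $j(\lambda)$. For $g,a\in\{0,1\}^h$ define $\nu_\lambda(g,a)=(\nu^1,\dots,\nu^m)$ by
\[
\nu^i=\begin{cases}
\psi(g_i)+\lambda\,\psi(a_i)&\text{if } i<\ell(\lambda),\\
(g_i,\ \text{the first $j(\lambda)-(i-1)b$ bits of $a_i$})&\text{if } i=\ell(\lambda),\\
g_i&\text{if } i>\ell(\lambda).
\end{cases}
\]

\begin{lemma}\label{lem:pack}
The maps $\nu_\lambda$ have the following properties.
\begin{enumerate}[(i)]
\item For fixed~$g_i$, the entry $\nu^i$ determines, and is determined by, those bits of~$a_i$ that are among the first $j(\lambda)$ bits of~$a$.
\item If $\lambda\ne\lambda'$, $\nu_\lambda(g',a')=\nu_\lambda(g,a)$, and $\nu_{\lambda'}(g',a')=\nu_{\lambda'}(g,a'')$, then $g'=g$.
\item For fixed~$m$, each $\nu_\lambda$ takes at most $h^{\Oh(1)}N^{1+3/m}$ values.
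\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because~$\psi$ is injective. For (ii) assume $\lambda<\lambda'$. If $i\ge\ell(\lambda)$, the first equation gives $g_i'=g_i$. If $i<\ell(\lambda)\le\ell(\lambda')$, then
\[ \psi(g'_i)-\psi(g_i)=\lambda\bigl(\psi(a_i)-\psi(a'_i)\bigr)=\lambda'\bigl(\psi(a''_i)-\psi(a'_i)\bigr). \]
This vector is zero, since otherwise $\psi(a_i),\psi(a'_i),\psi(a''_i)$ would be three distinct collinear points.

For (iii), the three cases in the definition allow at most $m(3h+1)^{m+1}q^{m+2}$, $q^{2m}$, and $q^m$ values of~$\nu^i$. The second case occurs once, so the product is at most $h^{\Oh(1)}q^{m^2+3m}$.
\end{proof}

\begin{lemma}\label{lem:tdcon}
Fix $\eta\ge3$ and $m\ge1$, and let $q\ge n\ge3$. Given formulas $\varphi_{z,g,a}$ for all $z,g,a\in\{0,1\}^h$, one can compute in polynomial time a labeled graph~$G$ and an integer $k=\Oh(N^{1+10/m})$ such that~$G$ has a proper solution of size at most~$k$ if and only if one of the formulas is satisfiable.
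\end{lemma}
\begin{proof}
A \emph{selection} is a tuple $(z,g,a,\beta)$ of three strings in $\{0,1\}^h$ and an assignment $\beta\in\{0,1\}^n$. Its \emph{coordinates} are the~$m$ triples of blocks $(z_i,g_i,a_i)$ and the~$n$ bits of~$\beta$. A \emph{box} is a set of selections obtained by prescribing a set of permitted values for each coordinate.

For each slot~$\sigma$ we build a separate \emph{gadget}. Each of its probes and anchors is \emph{enabled} by the selections in some box, and \emph{disabled} by all others.
\begin{enumerate}
\item For all $g,a$, create an unlabeled \emph{connector} $v_{g,a}$.
\item For all~$z$ and all $\gamma\in\{0,1\}^\sigma$, create a top vertex $s_{z,\gamma}$, called a \emph{probe}. Join it to $v_{g,a}$ if~$\gamma$ fails $\varphi_{z,g,a}$. It is enabled by the selections with this~$z$ and with $\beta|_\sigma=\gamma$.
\item For each~$g$, create $h+4$ \emph{private anchors}, adjacent to $v_{g,a}$ for all~$a$. They are enabled by the selections with this~$g$.
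\item For each $\lambda\in[3h]$, each value~$\nu$ of~$\nu_\lambda$, and each $i\in[\ell(\lambda)]$, create a \emph{shared anchor} $u_{\lambda,\nu,i}$. Join it to all probes of the gadget and to each $v_{g,a}$ with $\nu_\lambda(g,a)=\nu$. It is enabled by $(z,g,a,\beta)$ if $\nu=\nu_\lambda(g,a')$ for some~$a'$ whose first bit of disagreement with~$a$ is among the first $j(\lambda)$ bits and lies in block~$i$.
\end{enumerate}
The last condition defines a box by Lemma~\ref{lem:pack}(i). Indeed, each entry of~$\nu$ must be attainable from the corresponding block of~$g$, and the bits it then determines must agree with~$a$ in the blocks before~$i$ and disagree with~$a$ somewhere in block~$i$.

Fix a selection $(z,g,a,\beta)$ and a gadget. The enabled vertices are one probe~$s$, the $h+4$ private anchors of~$g$, and disjoint sets~$A_p$ of three shared anchors. There is one set~$A_p$ for each string~$p$ of length at most~$h$ that is not a prefix of~$a$, and it has one anchor for each~$\lambda$ with $j(\lambda)=|p|$. In particular, the number~$D$ of disabled vertices of a gadget does not depend on the selection. Lemma~\ref{lem:pack} also shows the following.
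\begin{itemize}
\item The connector $v_{g,a'}$ is adjacent to all of~$A_p$ if~$p$ is a prefix of~$a'$, and to none of it otherwise.
\item A connector $v_{g',a'}$ with $g'\ne g$ is adjacent to at most one enabled anchor. It has at most one such neighbor for each~$\lambda$, and part (ii) excludes two values of~$\lambda$.
\end{itemize}
Call the $N$ connectors $v_{g,a'}$ \emph{active}. Let~$H$ be the gadget without its disabled vertices.

\begin{claim}\label{clm:gadget}
Every proper solution of~$H$ has size at least $N-1$. Size $N-1$ is possible if and only if~$s$ is not adjacent to~$v_{g,a}$. Deleting all active connectors always gives a proper solution.
\end{claim}
\begin{claimproof}
Consider a proper solution in which~$L$ active connectors survive and~$e$ probes and anchors are deleted. Its size is at least $N-L+e$, which is at least~$N$ if $L=0$.

Suppose $L\ge2$. View the surviving active connectors as leaves of the binary tree of strings. The subtree that they span has $L-1$ branching nodes, of which at most $h+1$ are prefixes of~$a$. For every other branching node~$p$, two survivors are adjacent to all of~$A_p$. By Observation~\ref{obs:roots}(c), a vertex of~$A_p$ is deleted. For the same reason at least $h+2$ private anchors are deleted. Hence $e\ge(L-1)-(h+1)+(h+2)=L$, and the size is at least~$N$.

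Suppose $L=1$, with survivor $v_{g,a'}$. The size is at least $N-1$, and equality requires that only active connectors are deleted. Then~$s$ is a root, and so is $v_{g,a'}$ by Observation~\ref{obs:roots}(b). If $a'\ne a$, these roots have the common neighbors~$A_{a'}$. So $a'=a$, and~$s$ is not adjacent to~$v_{g,a}$.

Conversely, if~$s$ is not adjacent to~$v_{g,a}$, delete the other active connectors. Make $v_{g,a}$ a root whose children are the private anchors. It is adjacent to no set~$A_p$. Make~$s$ a root whose children are the shared anchors. Each inactive connector becomes a child of its enabled anchor neighbor, or of~$s$ if it has none. This is a proper solution of height at most three. If $v_{g,a}$ is deleted too, the same forest without $v_{g,a}$ works whether or not the edge is present.
\end{claimproof}

It remains to make the solution choose a selection. Put $k_0=\binom n3(D+N-1)$. For each coordinate and each of its values, create a \emph{class} of $k_0+2$ top vertices. Join different classes of the same coordinate completely. Join each probe and anchor to all classes whose value its box does not permit. This completes~$G$. Let
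\[ k=k_0+(k_0+2)\bigl(m(2^{3b}-1)+n\bigr). \]
The second term counts the vertices in all but one class of each coordinate. We have $D\le h^{\Oh(1)}N^{1+3/m}$, $2^{3b}=N^{3/m}$, and $n\le N^{1/m}$. Thus $k\le h^{\Oh(1)}N^{1+9/m}=\Oh(N^{1+10/m})$.

Suppose that~$\beta$ satisfies $\varphi_{z,g,a}$. Delete all classes that disagree with $(z,g,a,\beta)$ and all disabled vertices. The remaining class vertices are isolated. By Claim~\ref{clm:gadget}, a further $N-1$ deletions in each gadget give a proper solution of size~$k$.

Conversely, take a proper solution of size at most~$k$. By Observation~\ref{obs:roots}(a), it deletes all but one class of each coordinate completely. This leaves a budget of~$k_0$, so at least two vertices survive in each remaining class. These classes define a selection $(z,g,a,\beta)$. Every disabled vertex is adjacent to two surviving top vertices, and is therefore deleted. By Claim~\ref{clm:gadget} and the choice of~$k_0$, each gadget loses exactly $N-1$ further vertices, and its enabled probe is not adjacent to $v_{g,a}$. Hence no $\beta|_\sigma$ fails $\varphi_{z,g,a}$.
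\end{proof}

\subsection{Kernelization lower bounds}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:tw}]
A graph of treewidth at most $d-1$ has no $K_{d+1}$ minor, so Lemma~\ref{lem:twcon} applies to all three problems. Take $N=n^c$ for an integer $c\ge6d/\epsilon$. Then $k\le x=\Oh(n^{c+6})$, and a compression of either size maps the $N^d$ formulas to $\Oh(N^d)$ bits. Apply Lemma~\ref{lem:or}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $m\ge30/\epsilon$, and let~$q$ be the least power of two with $q\ge n$. Then $N^3$ is polynomial in~$n$. By Lemmas~\ref{lem:proper} and~\ref{lem:tdcon}, $(G^+,k)$ is a \textsc{yes}-instance if and only if one of the $N^3$ formulas is satisfiable. A compression of size $\Oh(k^{3-\epsilon})$ maps it to $\Oh(N^3)$ bits, and Lemma~\ref{lem:or} applies.

A \textsc{yes}-instance $(G',k')$ has at most $(k'+\eta)|V(G')|$ edges. A kernel with $\Oh(k^{2-\epsilon})$ vertices and $k'=\Oh(k)$ would thus give a compression of size $\Oh(k^{3-\epsilon}\log k)$, which we have just excluded.
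\end{proof}

\section{Structural results about treedepth}

We first show how to put deleted vertices and edges back into a solution. We then find demands that optimal solutions never violate.

\subsection{Safe transformations}

\begin{lemma}[Restoring vertices]\label{lem:reinsert}
Let $C_1,\dots,C_t$ be pairwise disjoint and pairwise non-adjacent shallow sets of~$G$ with union~$U$, and let $R\subseteq V(G)\setminus U$. Let $(Z,T)$ be a solution of~$G$ or of $G-U$. Suppose that it violates no demand that is raised by some~$C_i$ and has all its ends outside~$R$. Then $(Z\setminus U)\cup R$ is a modulator of~$G$.
\end{lemma}
\begin{proof}
Remove $R\cup U$ from~$T$. For each~$i$, the vertices of $N_G(C_i)\setminus(Z\cup R)$ are pairwise comparable and have depth at most $\eta-\td(G[C_i])$. Attach a minimum-height decomposition of $G[C_i]$ below the deepest of them, or add it as a new tree if there are none.
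\end{proof}

The next lemma is a variant of the edge removal argument of~\cite{GJLS}.

\begin{lemma}[Restoring edges]\label{lem:switch}
Let~$C$ be a shallow set of~$G$ and let $s\in N_G(C)$. Obtain~$G'$ by deleting all edges between~$s$ and~$C$. Suppose that a solution $(Z,T)$ of~$G'$ violates no demand that~$C$ raises in~$G$ and that has~$s$ as an end. Then~$Z$ is a modulator of~$G$.
\end{lemma}
\begin{proof}
We may assume that~$s$ survives. Let~$P$ consist of the vertices of $C\setminus Z$ that are ancestors of~$s$, and~$I$ of those that are incomparable with~$s$. Remove $P\cup I$ from~$T$. Reinsert~$P$ as a path between~$s$ and its children. Let~$p$ be the lowest vertex of this path, with $p=s$ if $P=\emptyset$. Finally attach a minimum-height decomposition of $G[I]$ below~$p$.

The new depth of~$p$ equals the old depth of~$s$, which is at most $\eta-\td(G[C])$. No vertex outside $P\cup I$ has become deeper. So the height is at most~$\eta$.

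Comparability outside $P\cup I$ is unchanged, and all of $C\setminus Z$ now lies below~$s$. Edges inside $P\cup I$ join comparable vertices. It remains to consider an edge $\{c,w\}$ with $c\in P\cup I$ and $w\notin Z\cup P\cup I\cup\{s\}$. Since $w\in C\cup N_G(C)$, it is comparable with~$s$ in~$T$, by the definition of~$I$ or by the hypothesis. If $c\in P$, this makes~$w$ comparable with~$c$ in the new forest. If $c\in I$, then~$w$ is not a descendant of~$s$ in~$T$, because it is comparable with~$c$ and~$s$ is not. So~$w$ is an ancestor of~$s$, and now also of~$c$.
\end{proof}

\subsection{Witnessed demands}

Let~$S$ be a modulator of~$G$, let~$F$ be a nice treedepth decomposition of $G-S$ of height at most~$\eta$, and let $Y\subseteq V(F)$ be closed under taking ancestors. The nodes of~$F$ outside~$Y$ are \emph{light}. A \emph{piece} is a set~$F_v$ where~$v$ is light and all proper ancestors of~$v$ lie in~$Y$. The pieces are the components of $G-(S\cup Y)$, and they are shallow. A demand is \emph{pure} if all its ends lie in~$S$, or all lie in~$Y$.

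\begin{definition}
The tuple $(S,F,Y,\W)$ is a \emph{frame} of~$G$ if, for each pure demand~$\delta$ raised by some piece, $\W(\delta)$ is a set of $3\eta$ pieces that raise~$\delta$, and the sets $\W(\delta)$ are pairwise disjoint. The members of these sets are called \emph{witnesses}.
\end{definition}

The following lemma is the key to the kernel.

\begin{lemma}\label{lem:pure}
In a graph with a frame, no optimal solution violates a pure demand raised by a piece.
\end{lemma}
\begin{proof}
Let $(Z,T)$ be optimal, and let~$\B$ be the set of such demands that it violates. Let~$R$ consist of the vertices of $S\cup Y$ that are ancestors in~$T$ of an end of a demand in~$\B$. Then~$R$ contains all these ends, and $|R|\le2\eta|\B|$.

\begin{claim}
Let $\delta\in\B$ and $C\in\W(\delta)$. Let $X\in\{S,Y\}$ contain the ends of~$\delta$. Then $N_G(C)\cap X\subseteq Z\cup R$.
\end{claim}
\begin{claimproof}
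Suppose that $w\in N_G(C)\cap X$ lies outside $Z\cup R$. Then~$w$ is not an end of a demand in~$\B$. For each end~$u$ of~$\delta$, the demand $\{u,w\}$ is pure and raised by~$C$, so $u$ and~$w$ are comparable in~$T$. As $w\notin R$, it is a proper descendant of~$u$.

If $\delta=\{u,v\}$, then $u$ and~$v$ are both ancestors of~$w$ and hence comparable, contrary to $\delta\in\B$. If $\delta=(u,r)$, then~$w$ is deeper than~$u$, so the pure demand $(w,r)$ raised by~$C$ belongs to~$\B$. This is again a contradiction.
\end{claimproof}

Consider a demand that is raised by a witness of some $\delta\in\B$ and has no end in $Z\cup R$. By the claim its ends all lie in the other one of the two sets $S,Y$. It is therefore pure, and it is not violated because its ends avoid~$R$. So Lemma~\ref{lem:reinsert} applies to~$R$ and all witnesses of the demands in~$\B$.

By Lemma~\ref{lem:hit}, at least $2\eta+1$ witnesses of each $\delta\in\B$ meet~$Z$. We obtain a modulator of size at most $|Z|-(2\eta+1)|\B|+2\eta|\B|$. Optimality gives $\B=\emptyset$.
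\end{proof}

A demand with one end in~$S$ and the other outside~$S$ need not have witnesses. For these we use a local argument. From now on we say that a light node~$v$ raises a demand if~$F_v$ does.

\begin{lemma}\label{lem:siblings}
In a graph with a frame, no optimal solution violates a demand that is raised by $2\eta$ light children of one node of~$F$.
\end{lemma}
\begin{proof}
Suppose that an optimal solution $(Z,T)$ violates such a demand. Let~$p$ be the node, and let~$R$ be the set of its at most~$\eta$ ancestors in~$F$. For a light child~$v$ of~$p$ we have $N_G(F_v)\subseteq S\cup R$. A demand raised by~$v$ with no end in~$R$ is thus pure, and it is raised by the piece that contains~$F_v$. By Lemma~\ref{lem:pure} it is not violated.

So Lemma~\ref{lem:reinsert} applies to~$R$ and the sets~$F_v$ for the light children~$v$ of~$p$. At least $\eta+1$ of these sets meet~$Z$ by Lemma~\ref{lem:hit}, which yields a smaller modulator.
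\end{proof}

\section{Optimal kernels}

We compute a small frame in Section~\ref{sec:decompose} and reduce the graph in Section~\ref{sec:reduce}. Section~\ref{sec:final} bounds the size of the result. The last two subsections treat treedepth two and treewidth.

\subsection{Structural decomposition of the input graph}\label{sec:decompose}

\begin{lemma}\label{lem:frame}
Given a modulator~$S$ of~$G$, one can compute in polynomial time a frame $(S,F,Y,\W)$ with $|Y|\le(7\eta^2)^\eta|S|^2$ and at most $(7\eta^2)^{\eta+1}|S|^2$ witnesses.
\end{lemma}
\begin{proof}
Compute~$F$ by Lemma~\ref{lem:algo} and start with $Y=\emptyset$. For $i=1,\dots,\eta$ do the following. Let~$\LL_i$ consist of the sets~$F_v$ such that~$v$ has depth~$i$ and all its proper ancestors are in~$Y$. Let~$\D_i$ consist of the pure demands that these sets raise. Apply Lemma~\ref{lem:expand} with $c=3\eta$, where a set is adjacent to the demands that it raises, and let~$\LL_i'$ be the result. Add~$v$ to~$Y$ for every $F_v\in\LL_i\setminus\LL_i'$.

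At the end the pieces are exactly the members of the families~$\LL_i'$. The neighbors of such a piece were in $S\cup Y$ at the start of round~$i$. Hence each pure demand raised by a piece has received $3\eta$ private pieces in some round. We take one such round to define its witnesses.

Two neighbors of a set~$F_v$ that lie in~$Y$ are comparable in~$F$. So at any time at most
\[ |S|^2+\eta|S|+2\eta|Y|\le2\eta(|S|^2+|Y|) \]
pure demands are raised by the sets under consideration. Each round therefore multiplies $|S|^2+|Y|$ by at most $1+6\eta^2$. At the end there are at most $6\eta^2(|S|^2+|Y|)$ witnesses.
\end{proof}

\subsection{Reduction algorithm}\label{sec:reduce}

Let~$K$ consist of~$Y$ and the highest node of each witness. This set is closed under taking ancestors, and all nodes outside it are light. The \emph{siblings} of a node are the other children of its parent; a root has none. We apply the following rules exhaustively.

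\begin{redrule}\label{rule:edge}
Let $v\in V(F)\setminus K$ and $s\in N_G(F_v)\cap S$. If for every $y\in N_G(F_v)\setminus S$ the demand $\{s,y\}$ is raised by $2\eta$ light siblings of~$v$, delete all edges between~$s$ and~$F_v$.
\end{redrule}

\begin{redrule}\label{rule:vertex}
Let $v\in V(F)\setminus K$ with $N_G(F_v)\cap S=\emptyset$. If every demand raised by~$v$ is raised by $2\eta$ light siblings of~$v$, delete~$F_v$ from~$G$, from~$F$, and from the piece that contains it.
\end{redrule}

\begin{lemma}\label{lem:safe}
Let~$G'$ result from one application of a rule. Then the frame remains a frame of~$G'$, and $\opt(G')=\opt(G)$.
\end{lemma}
\begin{proof}
Let~$C$ be the piece that contains~$F_v$. If $C=F_v$, then~$C$ is not a witness. For both rules we check that~$F$ stays nice and that, if $C\ne F_v$, the piece keeps its neighborhood and its treedepth. It follows that all witnesses raise the same demands as before and that no piece raises a new one, so the frame is preserved. Since $G'\subseteq G$, it then suffices to show that $\opt(G)\le\opt(G')$.

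\textbf{Deleting edges.} Rule~\ref{rule:edge} does not change $G-S$. If $C\ne F_v$, then the parent~$p$ of~$v$ lies in~$C$ and in $N_G(F_v)$. A sibling of~$v$ raises $\{s,p\}$, so~$C$ stays adjacent to~$s$. Thus the frame is preserved.

Let $(Z,T)$ be an optimal solution of~$G'$. Consider a demand with end~$s$ that~$v$ raises in~$G$. If all its ends are in~$S$, it is raised by~$C$ in~$G$. It therefore has witnesses, which still raise it in~$G'$, and by Lemma~\ref{lem:pure} it is not violated. Otherwise it has the form $\{s,y\}$ with $y\notin S$, and it is not violated by Lemma~\ref{lem:siblings}. Now Lemma~\ref{lem:switch} shows that~$Z$ is a modulator of~$G$.

\textbf{Deleting vertices.} If~$v$ is a root of~$F$, then~$F_v$ is a component of~$G$ of treedepth at most~$\eta$, and there is nothing to prove. Otherwise let~$p$ be its parent. The set $F_p\setminus F_v$ is connected, because the subtree of each sibling is connected and adjacent to~$p$. Every $y\in N_G(F_v)$ is also adjacent to the subtree of a sibling, since~$v$ raises $(y,1)$. So $F_p\setminus F_v$ has the same neighbors in~$G'$ as~$F_p$ has in~$G$. Hence~$F$ stays nice, and if $C\ne F_v$ the piece keeps its neighborhood.

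Suppose $C\ne F_v$, and put $\eta'=\td(G[C\setminus F_v])\le\eta$. A sibling raises $(p,\td(G[F_v]))$, so $\td(G[F_v])\le\eta'$. We now work in $G[C]$, with~$\eta'$ in place of~$\eta$. Each demand raised by~$v$ is raised by $2\eta\ge\eta'$ siblings. By Lemma~\ref{lem:hit}, a decomposition of $G[C\setminus F_v]$ of height~$\eta'$ violates none of these demands. Lemma~\ref{lem:reinsert} with $Z=R=\emptyset$ gives $\td(G[C])\le\eta'$. So the piece keeps its treedepth, and the frame is preserved.

By Lemma~\ref{lem:siblings}, an optimal solution $(Z,T)$ of~$G'$ violates no demand raised by~$v$. Lemma~\ref{lem:reinsert} with $R=\emptyset$ shows that~$Z$ is a modulator of~$G$.
\end{proof}

\subsection{Final kernelization algorithm}\label{sec:final}

\begin{lemma}\label{lem:main}
Fix $\eta\ge2$. Given~$G$ and a modulator~$S$, one can compute in polynomial time a subgraph~$G'$ with $\opt(G')=\opt(G)$ that has at most $\eta^{\Oh(\eta)}|S|^3$ vertices and edges.
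\end{lemma}
\begin{proof}
Compute the frame of Lemma~\ref{lem:frame} and apply the rules exhaustively. Each rule can be tested in polynomial time by Lemma~\ref{lem:algo}, and each application deletes a vertex or an edge. By Lemma~\ref{lem:safe} the optimum is unchanged. We bound the size of the final graph~$G'$, using that $|K|\le\eta^{\Oh(\eta)}|S|^2$.

Every root of~$F$ is in~$K$. Indeed, Rule~\ref{rule:edge} would apply to any other root whose tree has a neighbor in~$S$, and Rule~\ref{rule:vertex} to one whose tree has none.

For $s\in S$ let $V_s=K\cup\{v\in V(F):s\in N_{G'}(F_v)\}$. This set is closed under taking ancestors. Let $v\in V_s\setminus K$ have parent~$p$. Since Rule~\ref{rule:edge} does not apply, there is an ancestor~$y$ of~$p$ such that $\{s,y\}$ is raised by~$v$ and by fewer than $2\eta$ of its light siblings. For fixed $s$ and~$p$, each of the at most~$\eta$ choices of~$y$ accounts for at most $2\eta$ children. So every node has at most $2\eta^2$ children in $V_s\setminus K$, and
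\[ |V_s|\le(2\eta^2)^\eta|K|. \]

Now let~$v$ be a node outside~$K$ and outside all sets~$V_s$, with parent~$p$. Since Rule~\ref{rule:vertex} does not apply, $v$ raises a demand that fewer than $2\eta$ of its light siblings raise. The ends of this demand are ancestors of~$p$, which leaves at most $\binom\eta2+\eta^2$ possibilities. So~$p$ has at most $3\eta^3$ such children, and
\[ |V(F)|\le(3\eta^3)^\eta\Bigl(|K|+\sum_{s\in S}|V_s|\Bigr)\le\eta^{\Oh(\eta)}|S|^3. \]
Finally, $G'$ has at most $|S|^2+\sum_{s\in S}|V_s|+\eta|V(F)|$ edges.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:kernel}]
Compute a modulator~$S$ by Lemma~\ref{lem:algo}. If $|S|>2^\eta k$, output a constant-size \textsc{no}-instance. Otherwise output $(G',k)$, with~$G'$ as in Lemma~\ref{lem:main}.
\end{proof}

\subsection{Treedepth at most two}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:kernel}]
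The case $\eta=1$ is \textsc{Vertex Cover}~\cite{BG}. For $\eta=2$ the remaining graph must be a disjoint union of stars. We use three reductions, the last of which follows the pattern of~\cite{Tho}.

First, delete every component that is a star. Second, if a vertex~$u$ has three neighbors of degree one, delete one of them. This is safe: a modulator that contains one of the other two may use~$u$ instead, and otherwise~$u$ is deleted or is the center of a star.

Third, let~$s$ have degree at least $6k+7$. Take a maximal matching among the edges of $G-s$ that have an end in $N_G(s)$. If it has at least $k+2$ edges, then every set of at most~$k$ vertices that avoids~$s$ leaves a~$P_4$. We then delete~$s$ and decrease~$k$, rejecting if~$k$ becomes negative.

Otherwise the matched vertices form a set~$R$ with $|R|\le2k+2$. The vertices of $I=N_G(s)\setminus R$ have all their neighbors in $R\cup\{s\}$, and $|I|>2|R|$. Lemma~\ref{lem:expand} with $c=1$ gives $I'\subseteq I$ with $|I'|>|R|$, and a matching of $R'=N_G(I')\setminus\{s\}$ into~$I'$. Delete the edge from~$s$ to an unmatched vertex of~$I'$.

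To see that this is safe, let~$Z$ be a modulator of the new graph with $|Z|\le k$. We may assume $s\notin Z$. Then~$s$ has at least two surviving neighbors, so all of them are leaves. Hence~$Z$ contains each $r\in R'$ or its partner in~$I'$, and $Z'=(Z\setminus I')\cup R'$ is no larger than~$Z$. In $G-Z'$ the vertices of~$I'$ are further leaves at~$s$. So~$Z'$ is a modulator of~$G$.

When no reduction applies, compute a modulator~$S$ by Lemma~\ref{lem:algo} and reject if $|S|>4k$. At most $4k(6k+6)$ edges meet~$S$. Each star of $G-S$ has at least one vertex in $N_G(S)$ and at most three vertices outside it. So there are $\Oh(k^2)$ vertices and edges.
\end{proof}

\subsection{Treewidth parameterized by vertex cover}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tw}]
In this proof a solution is a set whose deletion leaves treewidth at most $d-1$. Adding a vertex whose neighborhood is a clique of size at most $d-1$ keeps the treewidth at most $d-1$.

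Let~$X$ be the vertex cover and let $I=V(G)\setminus X$. We may assume $k\le x$. Apply Lemma~\ref{lem:expand} with $c=d+3$ to the pairs from~$X$ and their common neighbors in~$I$. We get $I'\subseteq I$ with $|I\setminus I'|=\Oh(x^2)$, such that each pair with a common neighbor in~$I'$ has $d+3$ private common neighbors in~$I'$. Obtain~$G_1$ by making all these pairs adjacent.

We claim that a minimum solution~$Z$ of~$G$ is a solution of~$G_1$. Take a tree decomposition of $G-Z$ of width at most $d-1$, and let~$H$ be obtained from $G-Z$ by turning all bags into cliques. Let~$\B$ be the set of the above pairs that avoid~$Z$ and are non-adjacent in~$H$, and let~$R$ be their union. All surviving common neighbors of a pair in~$\B$ lie in one bag, so at least three of its private neighbors are in~$Z$.

Let~$v$ be a private neighbor of $\{a,b\}\in\B$. Then $N_G(v)\setminus(Z\cup R)$ forms a clique of~$H$ together with~$a$, so it has at most $d-1$ vertices. We may therefore add~$R$ to~$Z$ and take all these private neighbors out of~$Z$. This saves at least $3|\B|-2|\B|$ vertices. Hence $\B=\emptyset$ and $G_1-Z\subseteq H$, which proves the claim.

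In~$G_1$ the neighborhood of each $v\in I'$ is a clique. Let~$\mathcal K$ be the family of $d$-element subsets of these neighborhoods. The minimum solution size of~$G_1$ equals the least size of a solution of $G_1-I'$ that meets every member of~$\mathcal K$. Indeed, any such set is a solution of~$G_1$. Conversely, in a solution of~$G_1$ we can replace each $v\in I'$ by one of its at most~$d$ surviving neighbors, or drop it if there is none.

So the answer does not change if we replace~$I'$ by one new vertex for each member of~$\mathcal K$, with that member as its neighborhood. The result has $\Oh(x^3+x^d)=\Oh(x^d)$ vertices and edges.
\end{proof}

\section{Obstructions}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
An $(\eta,k)$-obstruction has a modulator of size $k+1$, and every proper subgraph has a smaller optimum. The upper bound thus follows from Lemma~\ref{lem:main}.

For the lower bounds, use the construction of Lemma~\ref{lem:tdcon} with $n=3$, with $m\ge30/\epsilon$, and with~$q$ arbitrarily large. Then $N-1\le k$, and $k^{3-\epsilon}\le N^3$ for large~$q$. Let every formula contain all eight clauses. There is one gadget, in which all probes are adjacent to all connectors, and $\opt(G^+)>k$. We use the following fact: if a modulator of size $k+1$ contains both ends of an edge~$e$, then contracting~$e$ gives $\opt(G^+/e)\le k$.

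\textbf{Edges.} Let~$e$ be one of the $8N^3$ edges between a probe and a connector. Deleting~$e$ amounts to deleting a clause, which makes a formula satisfiable. So $\opt(G^+-e)\le k$. Next, choose a selection that disables the probe and makes the connector active. Deleting all active connectors, as in Claim~\ref{clm:gadget}, leads to a modulator of size $k+1$ that contains both ends of~$e$. So $\opt(G^+/e)\le k$.

Let~$H$ be an $(\eta,k)$-obstruction that is a minor of~$G^+$. Fix a minor model, with one edge of~$G^+$ chosen for each edge of~$H$. If~$e$ were not chosen, $H$ would be a minor of $G^+-e$ or of $G^+/e$. Hence~$H$ has at least $8N^3$ edges.

\textbf{Vertices.} Let $\eta\ge5$, and change the gadget as follows. Delete the edges between probes and connectors. Replace each connector by two \emph{twins}, both adjacent to its anchors. Partition the probes into $4N$ pairs. For each pair of probes and each pair of twins, add an unlabeled \emph{link} adjacent to these four vertices. In the definition of~$k_0$, replace $N-1$ by $2N-1$.

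The counting in Claim~\ref{clm:gadget} still applies, with the two twins viewed as children of their leaf. It shows that a proper solution of the gadget without its disabled vertices has size at least $2N-1$. It also shows that equality requires deleting only active connectors, and that the one surviving active connector is then a root. This connector shares a surviving link with the enabled probe, which contradicts Observation~\ref{obs:roots}(a). As in Lemma~\ref{lem:tdcon}, we conclude that $\opt(G^+)>k$.

Let~$w$ be a link. Choose one of its probes~$s$ and one of its connectors~$v$, and take the selection that enables~$s$ and has the indices $g,a$ of~$v$. Delete the unselected classes, the disabled vertices, all active connectors except~$v$, and~$w$. These are $k+1$ vertices. Build the forest of Claim~\ref{clm:gadget}, placing each inactive pair of twins as a path with its links below it. The surviving links adjacent to~$v$ are not adjacent to~$s$, and become children of~$v$. The links of the other active connectors become children of~$s$. This is a proper solution of height at most five.

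The resulting modulator contains~$w$, its other probe, and its other connector. By varying $s$ and~$v$, we see that deleting~$w$, or contracting any edge at~$w$, reduces the optimum to at most~$k$. So in a minor model of an $(\eta,k)$-obstruction in~$G^+$, each link is a branch set on its own. Such an obstruction has at least $4N^3$ vertices.
\end{proof}

\section{Conclusion}

Unless \containment, the exponent of the optimal kernel size for \TD is two for $\eta\le2$ and three for $\eta\ge3$. Under the same assumption, the exponent for \TW parameterized by vertex cover is~$d$ for all $d\ge3$. These statements measure size in bits, and they leave the following questions open.
\begin{itemize}
\item How few \emph{vertices} can a kernel for \TD have? For $\eta\ge3$ and kernels that keep the parameter in $\Oh(k)$, we have only placed the exponent between two and three. By Theorem~\ref{thm:obs}, for $\eta\ge5$ it cannot be brought below three by an algorithm that keeps~$k$ and outputs a minor of its input.
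\item What is the optimal exponent for \TW parameterized by the solution size? Theorem~\ref{thm:tw} shows that it is at least~$d$, but its upper bound needs a small vertex cover.
\item Ghazy et al.~\cite{GGHS} conjecture that deletion to bounded pathwidth has uniformly polynomial kernels. Is there an analogue of Lemma~\ref{lem:pure} for path decompositions?
\end{itemize}

\end{document}
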